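# Uniform lifespan and the boundary layer limit for fast internal waves, without boundary compatibility conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inviscid Boussinesq equations between two walls, with Brunt–Väisälä frequency $1/\varepsilon$. For large, ill-prepared data that are analytic only in the horizontal variables, we prove existence on a time interval independent of $\varepsilon$. No condition beyond impermeability is imposed at the walls. We prove convergence to the boundary layer system proposed by Klein and Liu, and justify their expansion. We also prove that this system is well-posed without vertical analyticity or decay.

## 1. Introduction

### 1.1 Previous results

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\Omega=\mathbb T^2\times(0,1)$. The operators $\nabla$, $\operatorname{div}$ and $\operatorname{curl}$ are horizontal, and $\mathbb P_h$ is the Leray projection on $\mathbb T^2$. The unknown $U=(u,\theta)$, $u=(v,w)$, solves
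$$
\begin{gathered}
\partial_tu+v\cdot\nabla u+w\partial_zu+\varepsilon^{-1}\big((\nabla,\partial_z)P-\theta e_3\big)=0,\\
\partial_t\theta+v\cdot\nabla\theta+w\partial_z\theta+\varepsilon^{-1}w=0,\qquad \operatorname{div}v+\partial_zw=0,\qquad w|_{z=0,1}=0 .
\end{gathered}\tag{B}
$$

Desjardins, Lannes and Saut [DLS, Theorem 2] obtained an $\varepsilon$-independent lifespan for Sobolev data satisfying
$$\partial_z^{2i}\theta=\partial_z^{2i}w=\partial_z^{2i+1}v=0\quad\text{at }z=0,1,\qquad i=0,1,\dots\tag{1.1}$$
Fradin [F] recovers this time scale in isopycnal coordinates under their assumptions.

Klein and Liu [KL] observed that a layer of width $\varepsilon$ forms when (1.1) fails. With $\eta=z/\varepsilon>0$, it is formally governed by
$$
\begin{gathered}
\partial_tv+v\cdot\nabla v+W\partial_\eta v+\nabla P=0,\qquad \partial_\eta P=\theta,\\
\partial_t\theta+v\cdot\nabla\theta+W\partial_\eta\theta+W=0,\qquad \operatorname{div}v+\partial_\eta W=0,\qquad W|_{\eta=0}=0 .
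\end{gathered}\tag{L}
$$
They write the system for $v-V$, where $V(t,x)$ is an outer flow. The two forms agree when $V$ solves the two-dimensional Euler equations. We show that this is the case selected by the limit.

The main theorem of [KL] (Theorem 4.1) asserts local well-posedness for functions that are analytic in all variables, decay exponentially in $\eta$, and satisfy $\int_0^\infty\operatorname{div}(v-V)\,d\eta=0$. The validity of the expansion is assumed there (hypothesis H3), and the interaction with the fast waves is left open. I know of no earlier result giving a uniform lifespan for (B) with general wall values, or convergence to (L).

In finite depth, the hydrostatic equations are well-posed for analytic data [KTVZ], and for Sobolev data if thickness diffusion is added [BD]. Without diffusion they are in general ill-posed in Sobolev spaces [BCE].

### 1.2 New results

For a function on an interval $I$, set
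$$[f]=\sup_{s>0}s^{-1/2}\|f(\cdot+s)-f\|_{L^2(I\cap(I-s))},\qquad \|f\|_{Y(I)}=\|f\|_\infty+[f].$$
This is a dilation-invariant algebra norm, and $[f]^2\le2\|f\|_\infty\operatorname{Var}f$. For $f=\sum_{k\in\mathbb Z^2}f_ke^{ik\cdot x}$ and a space $X$ of functions of the vertical variable, set
$$\|f\|_{\tau,X}=\sum_ke^{\tau\langle k\rangle}\|f_k\|_X,\qquad \langle k\rangle=1+|k|.$$
We consider divergence-free data with $w_0|_{z=0,1}=0$ and
$$\|U_0\|_{\tau_0,Y(0,1)}\le M,\qquad \varepsilon\|\partial_zU_0\|_{\tau_0,L^\infty}\le M'.\tag{D}$$
Here $\tau_0,M,M'>0$ are arbitrary. Every fixed real-analytic datum on $\overline\Omega$ satisfies such bounds. Data containing layers of width $\varepsilon$ and amplitude $O(1)$ are also allowed.

In all statements, $T\in(0,1]$ depends only on $\tau_0$ and $M$.

**Theorem 1 (uniform lifespan).** *For every $\varepsilon\in(0,1]$ and every datum satisfying (D), system (B) has a unique Lipschitz solution on $[0,T]\times\overline\Omega$. For every $p<\infty$,*
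$$\|(U,\nabla U,\varepsilon\partial_zU)\|_{L^p(0,T;L^\infty(\Omega))}\le C(p,\tau_0,M,M').$$

To formulate well-posedness of (L), label the initially horizontal material surfaces by $b$. Thus $\eta=b+\zeta(t,x,b)$ and $W=(\partial_t+v\cdot\nabla)\zeta$. Put
$$j=\partial_b\zeta,\qquad J=1+j,\qquad \sigma=\theta+\zeta .$$
In the variables $(t,x,b)$, with the pressure eliminated, (L) reads
$$
\begin{gathered}
\partial_t\sigma+v\cdot\nabla\sigma=0,\qquad \partial_tj+\operatorname{div}(Jv)=0,\\
\partial_bE+\nabla(J\theta)=0,\qquad \mathbb P_hE=0,\qquad E:=\partial_tv+v\cdot\nabla v-\theta\nabla\zeta .
\end{gathered}\tag{H}
$$
A *solution of (H) with data $(v_0,\theta_0)$* is a distributional solution for $b\in\mathbb R$ such that:

- $\int_{\mathbb T^2}\zeta\,dx=0$, and $\|(v,\theta,\sigma,j)\|_{\rho,Y(\mathbb R)}\in L^4(0,T)$ for some $\rho>0$;
- $(\sigma,j,\partial_bv,\mathbb P_hv)|_{t=0}=(\theta_0,0,\partial_bv_0,\mathbb P_hv_0)$.

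Half-line data are extended with $v_0$ even and $\theta_0$ odd. The velocity datum is prescribed modulo $b$-independent gradients, which belong to the fast waves.

**Theorem 2 (well-posedness of the layer).** *Let $\|(v_0,\theta_0)\|_{\tau_0,Y(\mathbb R_+)}\le M$ and $\|\partial_\eta(v_0,\theta_0)\|_{\tau_0,L^\infty}<\infty$.*

*(a) System (H) has a unique solution on $[0,T]$. It satisfies $\zeta|_{b=0}=0$ and $\frac12\le J\le\frac32$. In the variable $\eta$ it solves (L).*

*(b) The difference of two such solutions satisfies*
$$\int_0^T\|\delta(v,\theta,\sigma,j)\|_{\tau_0/8,Y}\,dt\le C(\tau_0,M)\|\delta(v_0,\theta_0)\|_{\tau_0,Y}.$$

*(c) Suppose $(v_0-V_0,\theta_0)\in L^2(\mathbb T^2\times\mathbb R_+)$ for a divergence-free $V_0(x)$. Let $V$ be the Euler flow with datum $V_0$. Then $(v-V,\theta)\in L^\infty_tL^2$, and $(v-V,\theta)\to0$ as $\eta\to\infty$ for almost every $t$.*

Analyticity is propagated along the material surfaces. This avoids the Eulerian obstruction to anisotropic analyticity from [CKV], which is discussed in [KL].

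**Theorem 3 (convergence).** *Let $U_0^\varepsilon$ satisfy (D) with fixed constants. Suppose $(v_0^\varepsilon,\theta_0^\varepsilon)(x,\varepsilon\eta)\to(v_0,\theta_0)(x,\eta)$ locally uniformly as $\varepsilon\to0$. Let $(v,\theta)$ be the solution of (L) from Theorem 2. Then, uniformly on $[0,T]\times\mathbb T^2\times[0,R]$ for every $R$,*
$$U^\varepsilon(t,x,\varepsilon\eta)=\big(v(t,x,\eta)+\nabla\psi^\varepsilon(t,x),\ 0,\ \theta(t,x,\eta)\big)+o(1),$$
*where $\nabla\psi^\varepsilon\rightharpoonup0$ weakly in $L^2((0,T)\times\mathbb T^2)$.*

Thus fast bulk waves of amplitude $O(1)$ do not affect the limiting layer. The next theorem proves hypothesis H3 of [KL] in the $L^\infty_zL^2_x$ norm.

**Theorem 4 (expansion in the whole channel).** *Let $U^\varepsilon$ and $U^\varepsilon_{\rm int}$ solve (B), with data satisfying (D) with fixed constants. Let $T_1\le T$. Assume:*

- *$U^\varepsilon_{\rm int}$ is bounded in $L^\infty(0,T_1;W^{1,\infty}(\Omega))$. Its datum $U_{{\rm int},0}$ is independent of $\varepsilon$, and $\theta_{{\rm int},0}|_{z=0,1}=0$.*
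- *$\|U_0^\varepsilon-U_{{\rm int},0}\|_{L^2(\Omega)}=O(\sqrt\varepsilon)$.*
- *$U_0^\varepsilon=U_{{\rm int},0}+(v_{{\rm bl},0},0,\theta_{{\rm bl},0})(x,z/\varepsilon)+o(1)$ uniformly on $\Omega$, where the profile tends uniformly to $0$ as $\eta\to\infty$.*

*Let $V$ be the Euler flow with datum $V_0=\mathbb P_hv_{{\rm int},0}|_{z=0}$. Let $(V+v_{\rm bl},\theta_{\rm bl})$ be the solution of (L) with data $(V_0+v_{{\rm bl},0},\theta_{{\rm bl},0})$. Then*
$$\operatorname*{ess\,sup}_{t\le T_1}\ \sup_{0\le z\le1}\big\|(U^\varepsilon-U_{\rm int}^\varepsilon)(t,\cdot,z)-(v_{\rm bl},0,\theta_{\rm bl})(t,\cdot,z/\varepsilon)\big\|_{L^2(\mathbb T^2)}\to0 .$$

The first assumption holds for the bulk flows of [KL], which satisfy (1.1). These flows may be ill-prepared.

Two features of the results cannot be improved.

**Proposition 5.** *(a) Let $v_0=0$ and $\theta_0=e^{-c\eta}\cos x_1$, with $c>0$. On no time interval does (L) have a solution with these data for which $(v,\theta)$ and its spatial derivatives of order at most two are continuous and uniformly $O((1+\eta)^{-3})$.*

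*(b) For $u_0=0$ and $\theta_0=\cos x_1$, the solutions of (B) satisfy $\|\theta^\varepsilon\|_{L^\infty((0,T)\times\Omega)}\to\infty$. Hence Theorem 1 fails for $p=\infty$.*

The datum in (a) belongs to the space of [KL]. So the exponential decay asserted in [KL, Theorem 4.1] cannot hold for all data in that space. Theorem 2 corrects that statement as well as enlarging the class of data.

We obtain no convergence rate, and we do not treat data of finite horizontal regularity.

**Method.** We use semi-Lagrangian coordinates [Z, Br], a normal form [Sh], Strichartz estimates on frequency-dependent time intervals as in [BGT], and a solution-dependent radius of analyticity as in [CGP]. Odd reflection gives $\theta$ a jump, so the natural vertical regularity is $B^{1/2}_{2,\infty}$. This just fails to control $L^\infty$. Vertical dispersion restores that control after integration in time, uniformly in $\varepsilon$.

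## 2. Reformulation

Put $\eta=z/\varepsilon$ and replace $P$ by $\varepsilon P$. Write $\eta=b+\zeta(t,x,b)$, where
$$\varepsilon(\partial_t+v\cdot\nabla)\zeta=w,\qquad \zeta|_{t=0}=0 .$$
Extend $v$ evenly, and $w,\theta,\zeta$ oddly, to $b\in\Gamma=\mathbb R/(2/\varepsilon)\mathbb Z$. From now on $Y=Y(\Gamma)$, defined using $L^2(\Gamma)$ with Lebesgue measure. Reflection increases the $Y$ norm by at most an absolute factor. Only $\theta$ and $\sigma=\theta+\zeta$ jump at the walls.

A subscript $h$ denotes horizontal components. Set
$$\nabla_\varepsilon=(\varepsilon\nabla,\partial_b),\qquad m=(n,j)=\nabla_\varepsilon\zeta,\qquad \hat u=u+wm,\qquad q=(Jv,\ w-v\cdot n).$$
The Eulerian derivatives $\varepsilon\nabla$ and $\partial_\eta$ become $\varepsilon\nabla-J^{-1}n\partial_b$ and $J^{-1}\partial_b$. The material derivative becomes $\partial_t+v\cdot\nabla$. Since $\partial_bn=\varepsilon\nabla j$, incompressibility becomes $\nabla_\varepsilon\cdot q=0$.

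Add to the momentum equation $m$ times its third component. The system becomes
$$\varepsilon\partial_t\zeta=q_3,\qquad \partial_tm=\mathcal Dq:=(\nabla q_3,-\operatorname{div}q_h),\qquad \partial_t\sigma=-v\cdot\nabla\sigma,\tag{2.1}$$
$$\partial_t\hat u+\varepsilon^{-1}\nabla_\varepsilon P=\varepsilon^{-1}J\theta e_3+G,\tag{2.2}$$
where
$$G=(\theta\nabla\zeta,0)-v\cdot\nabla u-m\,(v\cdot\nabla w)+w\,\mathcal Dq .$$

Let $\xi$ be dual to $b$, and let $\kappa=\varepsilon|k|$. Let $\mathbb P$ be the orthogonal projection onto $(\varepsilon k,\xi)^\perp$. For $k=0$ it is the projection onto horizontal vectors. Define the Fourier multipliers
$$\alpha=\varepsilon^{-1}\mathbb Pe_3=\frac{(-k\xi,\ \varepsilon|k|^2)}{\xi^2+\kappa^2},\qquad \omega=|\alpha|=\frac{|k|}{\sqrt{\xi^2+\kappa^2}},\qquad \mathcal A(y,\theta)=(\alpha\theta,-\alpha\cdot y).$$
They vanish for $k=0$. The matrix $\mathcal A=\mathcal A_k(\xi)$ is skew-symmetric, with eigenvalues $0$ and $\pm i\omega$. We also allow $\varepsilon=0$, with $\Gamma=\mathbb R$ and $\alpha=(-k/\xi,0)$.

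Say that an operator has *order 0*, respectively *order 1*, if on mode $k$ it is convolution in $b$ with a measure of total variation $O(1)$, respectively $O(|k|)$, uniformly in $\varepsilon$. These bounds then hold for its norms on $Y$ and $L^\infty$. The symbols $\kappa^2/(\xi^2+\kappa^2)$ and $\kappa\xi/(\xi^2+\kappa^2)$ have kernels of modulus $\frac\kappa2e^{-\kappa|b|}$. Therefore
$$\mathbb P\text{ and }\varepsilon\alpha\text{ have order }0,\qquad \partial_b\alpha\text{ has order }1.\tag{2.3}$$

Put $y=\mathbb P\hat u$. Since $q=\mathbb Pq=y+\mathbb P(q-\hat u)$,
$$u=y+K_mu,\qquad K_mu:=\mathbb P(jv-wn,\,-v\cdot n-jw)-(jv,\,-v\cdot n).\tag{2.4}$$
For small $m$, this gives $u=\sum_{l\ge0}K_m^ly$. Conversely, if $y=\mathbb Py$ and $u$ solves (2.4), then $q=\mathbb Pq$ and $\mathbb P\hat u=y$. Thus (2.1) and
$$\partial_ty=\alpha(J\theta)+\mathbb PG,\qquad \theta:=\sigma-\zeta,\tag{2.5}$$
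form a closed system for $(y,\zeta,m,\sigma)$.

We now isolate its singular part. By (2.1),
$$\partial_t\theta=-\alpha\cdot(y+q-\hat u)-v\cdot\nabla\sigma .$$
Let $\gamma=\hat u-y$, which is a $\nabla_\varepsilon$-gradient. Substituting $v=y_h+\gamma_h-wn$ and $w=q_3+v\cdot n$ gives
$$q-\hat u=jy+jS-\varepsilon J(w\nabla\zeta,\ v\cdot\nabla\zeta),\qquad S:=(\gamma_h,\,-q_3-y_3).$$
Here $\partial_bS=\varepsilon S'$, with $S'=(\nabla\gamma_3,\operatorname{div}(q_h+y_h))$. Hence $jS=\partial_b(\zeta S)-\varepsilon\zeta S'$. Consequently $Z=(y,\theta)$ solves
$$\partial_tZ=\mathcal A(Z+jZ)+F,\tag{2.6}$$
where
$$F=\Big(\mathbb PG,\ \ -v\cdot\nabla\sigma-\partial_b\alpha\cdot(\zeta S)+\varepsilon\alpha\cdot\big(\zeta S'+J(w\nabla\zeta,v\cdot\nabla\zeta)\big)\Big).$$
Every term of $F$ has two factors from $(Z,\sigma)$, some factors $m$, operators of order 0, and exactly one operator of order 1. The only singular nonlinear term is $\mathcal A(jZ)$.

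## 3. Estimates for one horizontal mode

In this section $\varepsilon\in[0,1]$. Constants are independent of $\varepsilon$, $k$ and the dyadic number $N\in2^{\mathbb Z}$.

Let $\Delta_{\le N}$ have symbol $\chi(\xi/N)$, where $\chi$ is smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put $\Delta_N=\Delta_{\le N}-\Delta_{\le N/2}$ and $\Delta_{>N}=1-\Delta_{\le N}$. A function has *frequency $N$* if its spectrum lies in $N/2\le|\xi|\le2N$. We omit $N<\pi\varepsilon/2$, for which there is no such spectrum.

We use the standard inequalities
$$[f]\approx\sup_NN^{1/2}\|\Delta_Nf\|_2,\qquad \|\Delta_Nf\|_2\lesssim N^{1/2}\|f\|_1,$$
and Bernstein's inequality $\|f\|_\infty\lesssim N^{1/2}\|f\|_2$ at frequency $N$.

### 3.1 Dispersion

Set $\mu_N=1$ if $\kappa/4<N<2\kappa$. Otherwise set
$$\mu_N=\big(N+\kappa^3N^{-2}+\varepsilon N^{-1}\big)^{1/4}.$$
Summing geometric series gives
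$$\sum_{\kappa^{3/2}<N\le1}\mu_N^{\vartheta}\le C_\vartheta\qquad\text{for every }\vartheta>0.\tag{3.1}$$

**Lemma 6.** *Let $k\ne0$, let $f$ have frequency $N$, and let $I$ be an interval of length $1/|k|$. Then*
$$|k|\int_I\|e^{\pm it\omega}f\|_\infty^2\,dt\lesssim\mu_N^2N\|f\|_2^2 .$$

*Proof.* If $\kappa/4<N<2\kappa$, use Bernstein's inequality. Otherwise put $s=|k|t$ and $\tilde\omega=(\xi^2+\kappa^2)^{-1/2}$. On each half of the frequency annulus,
$$\tilde\omega''=(2\xi^2-\kappa^2)(\xi^2+\kappa^2)^{-5/2}$$
has constant sign and size comparable to $H=(N+\kappa)^{-3}$.

We use van der Corput's test [GK, Theorem 2.2]: if a real phase satisfies $|\phi''|\approx\Lambda$ on an interval of length $\ell$, then the sum of $e^{i\phi}$ over its integers is $O(\ell\Lambda^{1/2}+\Lambda^{-1/2})$. The kernel of the localized propagator is
$$\mathcal K(s,b)=\frac\varepsilon2\sum_{\xi\in\pi\varepsilon\mathbb Z,\ N/2\le|\xi|\le2N}e^{i(b\xi\pm s\tilde\omega(\xi))}.$$
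Taking $\ell\approx N/\varepsilon$ and $\Lambda\approx\varepsilon^2|s|H$ gives
$$|\mathcal K|\lesssim\varepsilon N(|s|H)^{1/2}+(|s|H)^{-1/2}.$$
Hence $|\mathcal K|\lesssim(|s|H)^{-1/2}$ for $|s|\le s_0:=\min(1,(\varepsilon NH)^{-1})$. For $\varepsilon=0$, van der Corput's lemma for integrals gives the same bound, with $s_0=1$.

By the $TT^*$ argument and Young's inequality, the squared $L^2_sL^\infty_b$ norm on an interval of length $s_0$ is $\lesssim(s_0/H)^{1/2}\|f\|_2^2$. Summing over $O(1/s_0)$ intervals gives the constant
$$(s_0H)^{-1/2}=N\max\big((N+\kappa)^3N^{-2},\ \varepsilon/N\big)^{1/2}\lesssim N\mu_N^2 .\qquad\square$$

### 3.2 The singular product

**Lemma 7.** *Let $f$, $\zeta$ and $j=\partial_b\zeta$ belong to $Y$. For $N\le1$, put $R_N=\Delta_N(j\,\Delta_{>8N}f)$. Then*
$$\|\Delta_N(jf)-R_N\|_2\lesssim N^{1/2}\|f\|_\infty[\zeta],\qquad \|R_N\|_2\lesssim N^{1/4}[f]\big([j]+[\zeta]\big).$$
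*If $\partial_tf=\mathcal A_{k'}f_1+f_2$ away from $\xi=0$, then*
$$N^{1/2}\|\partial_tR_N\|_2\lesssim[f][\partial_tj]+[f_2][j]+|k'|[f_1][\zeta].$$
*If $\varepsilon=0$, then also $\|\Delta_{\le N}(jf)\|_\infty\lesssim N^{3/4}\|f\|_Y([j]+[\zeta])$.*

*Proof.* In $\Delta_N(j\Delta_{\le8N}f)$ we may replace $j$ by $\Delta_{\le32N}\partial_b\zeta$. Its $L^2$ norm is $\lesssim N^{1/2}[\zeta]$, which proves the first bound.

Let $\tilde\Delta_L=\sum_{L/4\le L'\le4L}\Delta_{L'}$. The frequency supports give
$$\|R_N\|_2\lesssim N^{1/2}\sum_{L>8N}\|\Delta_Lf\|_2\|\tilde\Delta_Lj\|_2,\qquad \|\tilde\Delta_Lj\|_2\lesssim L^{-1/2}\min([j],L[\zeta]).\tag{3.2}$$
The second bound follows from $\sum_{L>8N}\min(L^{-1},1)\lesssim\log(2/N)\lesssim N^{-1/4}$.

Apply the first inequality of (3.2) to each term of $\partial_tR_N$, using $\|\Delta_L\mathcal A_{k'}f_1\|_2\lesssim|k'|L^{-3/2}[f_1]$. Each summand is at most $CL^{-1}$ times the asserted right side. This proves the third bound.

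On the line, the first two bounds and Bernstein's inequality hold with $\Delta_{\le N}$ in place of $\Delta_N$. This gives the last statement. $\square$

### 3.3 The linear estimate

Fix $k$ and $T\le1$. Consider
$$\partial_tZ=\mathcal A_k(Z+Q)+F,\qquad Z=(y,\theta).\tag{3.3}$$
For $k\ne0$, let $y_\parallel$ and $y_\perp$ be the components of $y_h$ along $k$ and $k^\perp$. We make the following conventions.

- If $\varepsilon>0$, we assume that $y=\mathbb Py$ and that the last two components of $Q$ are odd.
- If $\varepsilon=0$, we assume $y_3=0$ and interpret (3.3) after applying $\partial_b$. We also assume $\partial_ty_\perp=F_\perp$ (for $k=0$, $\partial_tZ=F$), and $\Delta_{\le N}Q\to0$ in distributions as $N\to0$. Then $Z(0)$ means any element of $Y$ giving the initial traces of $\partial_bZ$ and $y_\perp$ (for $k=0$, of $Z$).

**Lemma 8.** *Suppose there are $\varphi\in L^1(0,T)$, $r(t)\ge0$, and functions $R_N$ of frequency $N\le1$ with $R_N(0)=0$, such that*
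$$
\begin{gathered}
\|F\|_Y+|k|\big(\|Z\|_Y+\|Q\|_Y+r\big)\lesssim\varphi,\qquad \|R_N\|_2\lesssim N^{1/4}r,\\
|k|N^{-1/2}\|\Delta_NQ-R_N\|_2+N^{1/2}\|\partial_tR_N\|_2\lesssim\varphi .
\end{gathered}\tag{3.4}
$$
*Let $\beta(t)=\beta(0)+\int_0^t\varphi$, where $\beta(0)\ge\|Z(0)\|_Y$. Then there is a function $d(t)\ge0$ such that, for $1\le p<\infty$,*
$$[Z]\lesssim\beta,\qquad \|Z\|_Y\lesssim_p\beta^{1-1/p}(\beta+r+d)^{1/p}.\tag{3.5}$$
*If $\varepsilon>0$, then also $\|Z\|_Y\lesssim\beta\log(2/\varepsilon)$. For every absolutely continuous $\tau$ with $\tau'\le-\lambda\le-1$,*
$$\int_0^T\langle k\rangle e^{\tau\langle k\rangle}d\,dt\lesssim\lambda^{-1/2}\mathcal I,\qquad \int_0^Te^{\tau\langle k\rangle}d\,dt\lesssim T^{1/2}\mathcal I,\tag{3.6}$$
*where $\mathcal I=e^{\tau(0)\langle k\rangle}\beta(0)+\int_0^Te^{\tau\langle k\rangle}\varphi\,dt$.*

*Proof.* If $k=0$ or $\kappa>1$, then $\mathcal A_k$ has norm $\lesssim|k|$ on $Y$, by (2.3). Integration in time gives $\|Z\|_Y\lesssim\beta$, and we take $d=0$. Assume now that $k\ne0$ and $\kappa\le1$.

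*Step 1: slow components.* The multiplier $\Delta_{>1}\partial_b^{-1}$ has an integrable kernel, so $\Delta_{>1}\mathcal A$ has order 1. Also $\partial_ty_\perp=F_\perp$. Hence
$$\|\Delta_{>1}Z\|_Y+\|y_\perp\|_Y\lesssim\beta .$$
Let $Z^{\rm w}$ be $Z$ with the component $y_\perp$ removed.

*Step 2: normal form.* Let $\Pi(\xi)$ be the orthogonal projection onto the range of $\mathcal A_k(\xi)$. Then $\Pi\Delta_NZ=\Delta_NZ^{\rm w}$. For $N\le1$, put $Z_N=\Pi(\Delta_NZ+R_N)$. It satisfies
$$\partial_tZ_N=\mathcal A_kZ_N+F_N,\qquad F_N=\mathcal A_k(\Delta_NQ-R_N)+\Pi(\Delta_NF+\partial_tR_N).$$
Since $\omega\le|k|/|\xi|$, (3.4) gives $N^{1/2}\|F_N\|_2\lesssim\varphi$. The group $e^{t\mathcal A_k}$ is unitary on $L^2$, and $R_N(0)=0$. Therefore
$$N^{1/2}\big(\|Z_N\|_2+\|R_N\|_2\big)\lesssim\beta .\tag{3.7}$$
Together with Step 1, this proves $[Z]\lesssim\beta$.

*Step 3: dispersive frequencies.* All sums in this step are over $\kappa^{3/2}<N\le1$. Define
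$$d=\sum\mu_N^{-1/2}\|Z_N\|_\infty .$$
By (3.4) and (3.7),
$$\|Z_N\|_\infty\lesssim\min(\beta,\mu_N^{1/2}d),\qquad \|\Pi R_N\|_\infty\lesssim\min(\beta,N^{3/4}r).$$
Using (3.1), we obtain
$$\sum\|\Delta_NZ^{\rm w}\|_\infty\lesssim_p\beta^{1-1/p}(d+r)^{1/p}.\tag{3.8}$$
If $\varepsilon>0$, the sum has $O(\log(2/\varepsilon))$ terms, each $\lesssim\beta$.

On the range of $\Pi$, $e^{t\mathcal A_k}$ is a sum of $e^{\pm it\omega}$ times orthogonal projections. Let $f=\Pi f$ have frequency $N$. Apply Lemma 6 on consecutive intervals of length $1/|k|$ and use Cauchy–Schwarz. This gives
$$\int_0^\infty|k|e^{-\lambda|k|t}\|e^{t\mathcal A_k}f\|_\infty dt\lesssim\lambda^{-1/2}\mu_NN^{1/2}\|f\|_2,$$
$$\int_0^T\|e^{t\mathcal A_k}f\|_\infty dt\lesssim T^{1/2}\mu_NN^{1/2}\|f\|_2 .$$
For $t\ge s$ we have $e^{\tau(t)\langle k\rangle}\le e^{\tau(s)\langle k\rangle}e^{-\lambda|k|(t-s)}$. Duhamel's formula for $Z_N$, Fubini's theorem and $\sum\mu_N^{1/2}\lesssim1$ now give (3.6).

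*Step 4: lowest frequencies, $\varepsilon>0$.* Let $N_0$ be the largest dyadic number not exceeding $\kappa^{3/2}$, and write $\bar f=\Delta_{\le N_0}f$. By parity, $\mathcal A_k$ annihilates the mean of $Q$. Since $\omega\le|k|/\kappa$, (3.4) gives
$$\|\mathcal A_k\bar Q\|_\infty\lesssim\kappa^{-1}\sum_{N\le N_0}(N+N^{3/4})\,\varphi\lesssim\kappa^{1/8}\varphi .$$
Next, $\alpha\cdot y=y_3/\varepsilon$ and
$$\alpha_3-\frac1\varepsilon=-\frac{\xi^2}{\varepsilon\kappa^2}\cdot\frac{\kappa^2}{\xi^2+\kappa^2}.$$
On functions with spectrum in $|\xi|\le2N_0$, this multiplier has $L^\infty$ operator norm $\lesssim N_0^2/(\varepsilon\kappa^2)\le|k|$. Thus, with errors measured in $L^\infty$,
$$\partial_t\bar y_3=\bar\theta/\varepsilon+O(\varphi),\qquad \partial_t\bar\theta=-\bar y_3/\varepsilon+O(\varphi).$$
The leading part is a pointwise rotation, so $\|(\bar y_3,\bar\theta)\|_\infty\lesssim\beta$. Finally, $i\kappa\bar y_\parallel=-\partial_b\bar y_3$ and $N_0\le\kappa$ give $\|\bar y_\parallel\|_\infty\lesssim\beta$.

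*Step 5: lowest frequencies, $\varepsilon=0$.* As $N\to0$,
$$\partial_b\mathcal A_k\Delta_{\le N}(Z+Q)=\partial_b\Delta_{\le N}(\partial_tZ-F)\to0$$
in distributions. The operator $\partial_b\mathcal A_k$ is the constant matrix $(y,\theta)\mapsto(-ik\theta,0,ik\cdot y_h)$. Hence $\Delta_{\le N}Z^{\rm w}\to0$ in distributions. By (3.6) and (3.8), the series $\sum_{N\le1}\Delta_NZ^{\rm w}$ converges in $L^1_tL^\infty$. Its sum must be $\Delta_{\le1}Z^{\rm w}$, so there is no further contribution. $\square$

## 4. Proof of Theorem 1

For a nonnegative sequence $c=(c_k)$, write
$$|c|_\tau=\sum_ke^{\tau\langle k\rangle}c_k,\qquad |c|'_\tau=\sum_k\langle k\rangle e^{\tau\langle k\rangle}c_k .$$
For $\tau\ge0$, the first norm is submultiplicative under convolution, and the second obeys the corresponding Leibniz inequality. Constants may now depend on $\tau_0$ and $M$.

**Approximation.** Truncate the data and the right sides of (2.1) and (2.5) to $|k|\le K$. Recover $u$ from (2.4) without truncation.

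Consider trigonometric polynomials in $x$ with the stated parities, with $y,\zeta,m$ Lipschitz on $\Gamma$ and $\sigma$ Lipschitz on $(0,1/\varepsilon)$. While $\|m\|_{0,Y}$ is small, the truncated system is a locally Lipschitz ODE in this space. Indeed, $\alpha$ maps bounded functions to Lipschitz functions, by (2.3). Also $\theta\nabla\zeta$ is Lipschitz on all of $\Gamma$, because $\nabla\zeta$ vanishes at the walls.

The ODE preserves $y=\mathbb Py$ and $m=\nabla_\varepsilon\zeta$. Hence (2.6) holds for $|k|\le K$.

**Majorants.** Put $a_k=\|Z_k\|_Y+\|\sigma_k\|_Y$ and $\nu_k=\|m_k\|_Y$. For a large absolute constant $C_0$, define
$$\varphi_k=\sum_{i=1}^2\sum_{l\ge0}C_0^{l+1}\sum_{k_1+\dots+k_{i+l}=k}\big(\langle k_1\rangle+\dots+\langle k_{i+l}\rangle\big)\,a_{k_1}\cdots a_{k_i}\,\nu_{k_{i+1}}\cdots\nu_{k_{i+l}} .$$
By Section 2, $\varphi_k$ bounds the $Y$ norms of $F_k$, $\partial_tm_k$ and $\partial_t\sigma_k$.

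Apply Lemma 8 to $Z_k$, with $Q=(jZ)_k$ and
$$R_N=\sum_{k'}\Delta_N\big(j_{k-k'}\Delta_{>8N}Z_{k'}\big),\qquad r_k=\sum_{k'}[Z_{k'}]\big([j_{k-k'}]+[\zeta_{k-k'}]\big).$$
We have $R_N(0)=0$ because $j(0)=0$. To check (3.4), use Lemma 7 with $f=Z_{k'}$, $f_1=(JZ)_{k'}$ and $f_2=F_{k'}$. Since $\zeta=\sigma-\theta$, each resulting term has at most two factors $a$ and one horizontal frequency factor. It is therefore $\lesssim\varphi_k$.

Set $\beta_k=a_k(0)+\int_0^t\varphi_k$ and $e_k=\beta_k+r_k+d_k$, with $d_k=0$ for $|k|>K$. Lemma 8 gives
$$\nu_k\le\int_0^t\varphi_k,\qquad r_k\lesssim(\beta*\beta)_k,\qquad a_k\lesssim_p\beta_k^{1-1/p}e_k^{1/p}.\tag{4.1}$$

**Closing the estimate.** For $\lambda\ge1$ to be chosen, define $\tau$ by the scalar ODE
$$\tau'=-\lambda g,\qquad g=1+|d|_\tau,\qquad \tau(0)=\tau_0 .$$
Put $\Phi(t)=\int_0^t|\varphi(s)|_{\tau(s)}ds$. Differentiating $|\beta|_\tau$ gives
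$$|\beta(t)|_{\tau(t)}+\lambda\int_0^tg\,|\beta|'_\tau=|\beta(0)|_{\tau_0}+\Phi(t).\tag{4.2}$$

Fix an absolute $\delta_0\le1/(2C_0)$, small enough for the Neumann series in (2.4). Work on the maximal subinterval of $[0,T]$ on which the solution exists, $\Phi\le\delta_0$ and $\tau\ge\tau_0/2$. On this interval,
$$|\nu|_\tau\le\Phi\le\delta_0,\qquad |\beta|_\tau\lesssim1,\qquad |e|_\tau\lesssim g,\qquad |e|'_\tau\lesssim|\beta|'_\tau+|d|'_\tau .$$
By (4.1) with $p=2$ and Cauchy–Schwarz,
$$|a|_\tau^2\lesssim g,\qquad |a|'_\tau\lesssim|e|'_\tau,\qquad |a|_\tau|a|'_\tau\lesssim|\beta|_\tau|e|'_\tau+|e|_\tau|\beta|'_\tau .$$
Summing the series that defines $\varphi$ gives
$$|\varphi|_\tau\lesssim(1+|a|_\tau)|a|'_\tau+(1+|a|_\tau)^2|\nu|'_\tau\lesssim|d|'_\tau+g|\beta|'_\tau .\tag{4.3}$$
By (3.6) and (4.2),
$$\int_0^t\big(|d|'_\tau+g|\beta|'_\tau\big)\le C\lambda^{-1/2},\qquad \int_0^tg\le CT^{1/2}.\tag{4.4}$$
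Thus $\Phi\le C\lambda^{-1/2}$ and $\tau\ge\tau_0-C\lambda T^{1/2}$, with $C$ independent of $\lambda$, $T$, $K$ and $\varepsilon$. Choose $\lambda$ large and then $T$ small. This improves the assumed bounds to $\Phi\le\delta_0/2$ and $\tau\ge3\tau_0/4$.

**Vertical derivatives.** Using norms in $L^\infty(0,1/\varepsilon)$, let
$$\ell_k(t)=\|\partial_b(y,m,\sigma)_k(0)\|_\infty+\int_0^t\|\partial_t\partial_b(y,m,\sigma)_k\|_\infty .$$
Differentiate the equations for $y,m,\sigma$ in $b$. The term $\partial_b\alpha(J\theta)$ is $O(\varphi_k)$ on mode $k$, by (2.3). Every other nonlocal operator acts on a function that is Lipschitz on $\Gamma$, so the derivative passes through it without a boundary term.

In each product, one factor is now bounded by $\ell$. If the horizontal frequency weight falls on that factor, the other factors contribute $\lesssim(1+|a|_\tau)^2\lesssim g$. Otherwise they are estimated as in (4.3). Hence
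$$\frac d{dt}|\ell|_\tau+\lambda g|\ell|'_\tau\le Cg|\ell|'_\tau+C(1+|\ell|_\tau)\big(|d|'_\tau+g|\beta|'_\tau\big).$$
We include $\lambda\ge C$ in the choice of $\lambda$. Gronwall's lemma and (4.4) give $|\ell|_\tau\lesssim1+M'$.

**Conclusion.** Hölder's inequality and (4.1) give $|a|_\tau^p\lesssim_pg$. With $\rho=\tau_0/2$, we have proved
$$
\begin{gathered}
\int_0^T\|Z\|_{\rho,Y}^p\,dt\le C_p,\qquad \|Z\|_{\rho,Y}\le C\log(2/\varepsilon),\qquad \|\sigma\|_{\rho,Y}\le C,\\
\|m\|_{\rho,Y}\le\delta_0/2,\qquad \|\partial_b(y,m,\sigma)\|_{\rho,L^\infty(0,1/\varepsilon)}\le C(1+M').
\end{gathered}\tag{4.5}
$$
In particular, the approximate solutions exist on $[0,T]$. The fields $u,\hat u,q,\gamma$ satisfy the same $Y$ bounds as $Z$.

Fix $\varepsilon$ and let $K\to\infty$. Each Fourier coefficient is uniformly Lipschitz on $[0,T]\times(0,1/\varepsilon)$, and the tails in $k$ are exponentially small. A subsequence therefore converges in $\|\cdot\|_{\rho/2,L^\infty}$, uniformly in time. The limit solves (2.1), (2.4) and (2.5), and satisfies (4.5).

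Since $|j|\le\frac12$ and $\zeta$ vanishes at the walls, $b\mapsto b+\zeta$ is a bi-Lipschitz map of $[0,1/\varepsilon]$ onto itself. Reversing Section 2 gives a Lipschitz solution of (B). The stated estimate follows from (4.5), the chain rule and Hölder's inequality in time.

Finally, the terms of size $1/\varepsilon$ cancel in the energy estimate for two Lipschitz solutions. Thus
$$\|(U-\tilde U)(t)\|_{L^2}\le\|(U-\tilde U)(0)\|_{L^2}\exp\Big(C\int_0^t\|(\nabla,\partial_z)\tilde U\|_\infty\Big).\tag{4.6}$$
This proves uniqueness. $\square$

## 5. Uniqueness and stability for (H)

No parity is assumed in this section. A solution of (H) satisfies (2.6) with $\varepsilon=0$, in the sense of Section 3.3, where
$$Z=(v,0,\theta),\qquad F=(\theta\nabla\zeta-v\cdot\nabla v,\ 0,\ -v\cdot\nabla\sigma).$$
For $k=0$ this uses $\int\zeta\,dx=0$. The condition on $\Delta_{\le N}Q$ is the last statement of Lemma 7.

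Let $X^i=(Z^i,\sigma^i,j^i)$, $i=1,2$, be two solutions with a common radius $\rho$. Write $\delta X=X^1-X^2$, and put
$$A(t)=1+\|X^1\|_{\rho,Y}+\|X^2\|_{\rho,Y}\in L^4(0,T),\qquad a_k=\|\delta X_k\|_Y .$$
The difference $\delta Z$ solves (3.3) with forcing $\delta F$ and $Q=j^1\delta Z+(\delta j)Z^2$.

Define $R_N$ and $r_k$ for each of these two products as in Section 4. Every term supplied by Lemma 7 has one factor $\delta X$, at most two factors $X^i$, and at most one horizontal derivative. Hence (3.4) holds with
$$\varphi_k=\sum_{k'}B_{k-k'}\langle k'\rangle a_{k'},\qquad\text{where }|B|_{\rho/2}\lesssim_\rho A^2 .$$
The same majorant bounds $\partial_t\delta\sigma_k$ and $\partial_t\delta j_k$ in $Y$.

Put $\beta_k=\|\delta(v_0,\theta_0)_k\|_Y+\int_0^t\varphi_k$ and $e=\beta+r+d$. Let
$$\tau(t)=\frac\rho2-\lambda\int_0^tA^4,$$
and work while $\tau\ge\rho/4$. Lemma 8 gives $a_k\lesssim(\beta_ke_k)^{1/2}$ and $|r|'_\tau\lesssim A|\beta|'_\tau$. Therefore
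$$|\varphi|_\tau\lesssim A^2|a|'_\tau\lesssim A^4|\beta|'_\tau+|d|'_\tau .\tag{5.1}$$
The integral $\Phi=\int|\varphi|_\tau$ is finite, since $|\varphi|_\tau\lesssim A^3$. Using (3.6), and (4.2) with $g=A^4$, we get
$$\Phi\le C_\rho\lambda^{-1/2}\big(|\beta(0)|_{\rho/2}+\Phi\big).$$
Choose $\lambda=\lambda(\rho)$ large and absorb $\Phi$. Integrating (5.1) then gives
$$\int_0^t\|\delta X\|_{\rho/4,Y}\lesssim_\rho\|\delta(v_0,\theta_0)\|_{\rho/2,Y}\qquad\text{whenever }\lambda\int_0^tA^4\le\frac\rho4 .\tag{5.2}$$

If the data agree, the solutions agree on this interval. At its endpoint the traces of $\delta(\sigma,j,\partial_bv,\mathbb P_hv)$ vanish, and hence so does $R_N$. We can therefore restart the argument. Finitely many steps prove uniqueness on $[0,T]$.

By uniqueness and translation invariance, a solution whose data are independent of $b$ is itself independent of $b$.

## 6. The limit $\varepsilon\to0$

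We take the limit around an arbitrary height, as Theorem 4 requires. Write $f^\circ=f-f|_{b=0}$.

**Proposition 9.** *Consider solutions from Theorem 1 with fixed $\tau_0,M,M'$, along a sequence $\varepsilon\to0$. Translate each in $b$ so that a chosen point $b_\varepsilon\in[0,1/\varepsilon]$ becomes the origin. Suppose the translated data $(v_0^\varepsilon,\theta_0^\varepsilon)$ converge to $(v_0,\theta_0)$ in $L^1_{\rm loc}(\mathbb T^2\times\mathbb R)$.*

*Then (H) has a solution with these data. It satisfies $|j|\le\frac12$ and $\int_0^T\|(v,\theta,\sigma,j)\|_{\tau_0/2,Y}^p\,dt\le C(p,\tau_0,M)$ for all $p<\infty$. Moreover:*

- *$(v^\circ,\zeta^\circ,j,\mathbb P_hv,w^\circ)^\varepsilon\to(v^\circ,\zeta^\circ,j,\mathbb P_hv,0)$ locally uniformly on $[0,T]\times\mathbb T^2\times\mathbb R$;*
- *$\sigma^\varepsilon\to\sigma$ in $C([0,T];L^1_{\rm loc})$;*
- *$(v^\varepsilon,\zeta^\varepsilon)|_{b=0}\rightharpoonup(v,\zeta)|_{b=0}$ in $L^2((0,T)\times\mathbb T^2)$.*

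*Proof.* We drop the index $\varepsilon$. All bounds below also hold for horizontal derivatives.

By (4.5), the quantities
$$n=\varepsilon\nabla\zeta,\qquad \partial_bq_3=-\varepsilon\operatorname{div}q_h,\qquad \partial_b\gamma_h=\varepsilon\nabla\gamma_3$$
are $O(\varepsilon\log(2/\varepsilon))$. Recall that $v=y_h+\gamma_h-wn$, that $w=q_3+v\cdot n$, and that $\gamma_h$ is a horizontal gradient. Hence, locally uniformly,
$$v^\circ=y_h^\circ+o(1),\qquad \mathbb P_hv=\mathbb P_hy_h+o(1),\qquad w^\circ=o(1).$$

The time derivatives of $y_h^\circ$, $\mathbb P_hy_h$, $j$ and $\sigma$ are bounded in $L^2_tL^\infty_{\rm loc}$. For the first two, use (2.5), the fact that $\partial_b\alpha$ has order 1, and $\mathbb P_h\alpha_h=0$. These functions are uniformly Lipschitz in $b$, apart from the bounded jumps of $\sigma$ at the walls. Also $\zeta^\circ=\int_0^bj$.

The Arzelà–Ascoli theorem gives the asserted strong convergences along a subsequence. The traces at $b=0$ are bounded in every $L^p_tL^\infty_x$, $p<\infty$, so they converge weakly along a further subsequence. The norm bounds pass to the limit by lower semicontinuity. The initial conditions pass to the limit by uniform convergence in time. The identity $\int\zeta\,dx=0$ holds for every $\varepsilon$, because $q_3$ has zero horizontal mean.

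Each product in the equations for $\sigma$ and $j$, and in $J\theta$, contains at most one factor that converges only weakly. These expressions therefore pass to the limit.

For the momentum equation, (2.2) gives
$$E^\varepsilon:=\partial_t\hat u_h-G_h=-\nabla P,\qquad \partial_bP=J\theta+\varepsilon(G_3-\partial_t\hat u_3).$$
Thus $\mathbb P_hE^\varepsilon=0$, and $\partial_bE^\varepsilon+\nabla(J\theta)\to0$ in distributions. Up to terms tending to zero in distributions,
$$E^\varepsilon=\partial_tv+v\cdot\nabla v-\sigma\nabla\zeta+\zeta\nabla\zeta-w\nabla w .$$
Split each of $v,\zeta,w$ as $f|_{b=0}+f^\circ$. The terms containing two traces add up to
$$\Big(\tfrac12\nabla\big(|v|^2+\zeta^2-w^2\big)+v^\perp\operatorname{curl}v\Big)\Big|_{b=0}.$$
The gradient is annihilated by both $\partial_b$ and $\mathbb P_h$. In the remaining term, $\operatorname{curl}v=\operatorname{curl}\mathbb P_hv$ converges strongly. All other products also contain a strongly convergent factor. Hence the limit solves (H).

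By Section 5 the limit is unique, so the whole sequence converges. $\square$

**Proof of Theorem 2(a) and (b).** Restrict $(v_0,\theta_0)$ to $(0,1/\varepsilon)$, reflect it to $\Gamma$, and take $U_0^\varepsilon=(\mathbb P(v_0,0),\theta_0)$. By (2.3), these data satisfy (D), with $CM$ in place of $M$ and a fixed $M'$.

The difference $v_0^\varepsilon-v_0$ is a bounded horizontal gradient whose $b$-derivative is $O(\varepsilon)$. Along a subsequence it converges locally uniformly to a $b$-independent gradient. Such a gradient does not change the initial conditions for (H). Proposition 9 with $b_\varepsilon=0$ therefore gives a solution, with $\zeta|_{b=0}=0$. Section 5 gives uniqueness.

The distribution $E+\nabla\int_0^bJ\theta$ is independent of $b$ and is annihilated by $\mathbb P_h$. Write it as $-\nabla P_0(t,x)$, and set
$$P=P_0+\int_0^bJ\theta,\qquad W=(\partial_t+v\cdot\nabla)\zeta .$$
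For $b>0$, the functions $v^\circ,\theta,\zeta$ are locally Lipschitz in space, with time derivatives in $L^2_tL^\infty_{\rm loc}$. The chain rule applies to them. The change of variable does not affect $v|_{b=0}$ or $P_0$. This yields (L).

For the constructed solutions, the bound with $p=8$ gives $\int_0^TA^4\lesssim T^{1/2}$. After decreasing $T$, part (b) follows from (5.2) with $\rho=\tau_0/2$. $\square$

**Proof of Theorem 3.** The limiting data satisfy the assumptions of Theorem 2, by dilation invariance and lower semicontinuity. Apply Proposition 9 with $b_\varepsilon=0$.

Since $\zeta^\varepsilon=w^\varepsilon=0$ at the wall, $\zeta^\varepsilon\to\zeta$ and $w^\varepsilon\to0$ locally uniformly. The uniform Lipschitz bound makes the convergence of $\sigma^\varepsilon$ uniform for $0<b\le R$. Since $J^\varepsilon\ge\frac12$, the inverse coordinate maps also converge locally uniformly. The result follows with
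$$\nabla\psi^\varepsilon=(1-\mathbb P_h)(v^\varepsilon-v)|_{b=0}.\qquad\square$$

**Proof of Theorem 2(c).** We have $|V_{0,k}|\le\|v_{0,k}\|_\infty$, so $V$ is smooth. The field $(V,0,0)$ solves (B) for every $\varepsilon$.

The projection $\mathbb P$ fixes $(V_0,0)$ and is bounded on $L^2$. So, for the data constructed above, $U_0^\varepsilon-(V_0,0,0)$ is bounded in $L^2(dx\,d\eta)$. By (4.6) this remains true on $[0,T]$. Theorem 3 and weak lower semicontinuity give $(v-V,\theta)\in L^\infty_tL^2$. For almost every $t$ this function is also Lipschitz in $(x,\eta)$, so it tends to zero as $\eta\to\infty$. $\square$

## 7. Proof of Theorem 4

Use the variable $\eta\in[0,1/\varepsilon]$. Put $U_{\rm bl}=(v_{\rm bl},0,\theta_{\rm bl})$ and $\mathcal E^\varepsilon=U^\varepsilon-U^\varepsilon_{\rm int}-U_{\rm bl}$. We show that $\mathcal E^\varepsilon$ is bounded in $L^2$ and nearly constant on every vertical interval of fixed length.

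*Step 1: the $L^2$ bound.* By (4.6), $U^\varepsilon-U^\varepsilon_{\rm int}$ is bounded in $L^\infty_tL^2(dx\,d\eta)$.

Theorem 3 applies to both families. The limiting datum of $U_{\rm int}^\varepsilon$ is $(v_{{\rm int},0}|_{z=0},0)$, so its limit is independent of $b$. By oddness, $\theta=\zeta=0$ for this limit. Then (H) reduces to the Euler equations, and the limit is $(V,0)$. The limit of $U^\varepsilon$ is $(V+v_{\rm bl},\theta_{\rm bl})$.

Hence $U^\varepsilon-U_{\rm int}^\varepsilon\rightharpoonup U_{\rm bl}$ locally, and $U_{\rm bl}\in L^\infty_tL^2$. It follows that
$$\|\mathcal E^\varepsilon\|_{L^\infty_tL^2(dx\,d\eta)}\le C .\tag{7.1}$$

*Step 2: oscillation.* Let $\operatorname{osc}_Rf(t,x,\eta)$ be the supremum of $|f(t,x,\eta')-f(t,x,\eta)|$ over $\eta'$ in the domain with $|\eta'-\eta|\le R$. We claim that, for fixed $R$,
$$\sup_{t,x,\eta}\operatorname{osc}_R\mathcal E^\varepsilon\to0 .\tag{7.2}$$
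We have $\operatorname{osc}_RU^\varepsilon_{\rm int}=O(\varepsilon R)$. On bounded ranges of $\eta$, the claim follows from Theorem 3, because $\nabla\psi^\varepsilon$ is independent of $\eta$. It remains to consider sequences $(t_\varepsilon,x_\varepsilon,\eta_\varepsilon)$ with $\eta_\varepsilon\to\infty$.

The labels $b_\varepsilon$ of these points tend to infinity. Along a subsequence, $\varepsilon b_\varepsilon\to z_*\in[0,1]$. The data translated by $b_\varepsilon$ then converge to $(v_{{\rm int},0},\theta_{{\rm int},0})(x,z_*)$. The upper wall creates no jump in this limit, because $\theta_{{\rm int},0}$ vanishes there.

The limit in Proposition 9 is therefore independent of $b$. The convergence of $\sigma^\varepsilon$ is uniform on the part of each bounded window lying inside the channel, by the Lipschitz bound. Since $J^\varepsilon\ge\frac12$, we conclude that
$$\operatorname{osc}_RU^\varepsilon(t_\varepsilon,x_\varepsilon,\eta_\varepsilon)\to0 .\tag{7.3}$$

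Moreover, $\operatorname{osc}_RU_{\rm bl}\to0$ as $\eta\to\infty$, uniformly in $(t,x)$. Otherwise it would stay above a positive constant at points $(t_i,x_i,\eta_i)$ with $\eta_i\to\infty$. By Theorem 3, the same would hold for $U^{\varepsilon_i}$ if $\varepsilon_i\to0$ fast enough. This contradicts (7.3), and (7.2) follows.

*Step 3: conclusion.* Average over an interval of length $R$ containing $\eta$, and use (7.1):
$$\|\mathcal E^\varepsilon(t,\cdot,\eta)\|_{L^2(\mathbb T^2)}\le2\pi\sup\operatorname{osc}_R\mathcal E^\varepsilon+CR^{-1/2}.$$
Let $\varepsilon\to0$ and then $R\to\infty$. $\square$

## 8. Proof of Proposition 5

**(a)** Suppose such a solution exists. Letting $\eta\to\infty$ in the equation for $\theta$, in the sense of distributions in $(t,x)$, gives $W|_{\eta=\infty}=0$. That is, $\int_0^\infty\operatorname{div}v\,d\eta=0$.

The same limit in the momentum equation gives $\nabla P=-\nabla\int_\eta^\infty\theta$. Integrate the momentum equation in $\eta$ and take its divergence:
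$$\operatorname{div}\operatorname{div}\int_0^\infty v\otimes v\,d\eta=\operatorname{div}\nabla\int_0^\infty\eta\,\theta\,d\eta .$$
As $t\to0$, the left side tends to $0$ and the right side tends to $-c^{-2}\cos x_1$. This is a contradiction.

**(b)** In the fast time $s=t/\varepsilon$, the solution $U^{\rm lin}$ of the linearized system is independent of $\varepsilon$. Its last component is
$$\theta^{\rm lin}(s)=\cos x_1\sum_{n\ge1\text{ odd}}\frac4{\pi n}\cos(s\omega_n)\sin(n\pi z),\qquad \omega_n=(1+\pi^2n^2)^{-1/2}.$$
By (2.3) with $\varepsilon=1$, $U^{\rm lin}$ is Lipschitz on $\Omega$ for bounded $s$. The energy estimate therefore gives $\|U^\varepsilon(\varepsilon s)-U^{\rm lin}(s)\|_{L^2}\le C_s\varepsilon$.

Suppose $|\theta^\varepsilon|\le C$ along some sequence $\varepsilon\to0$. Then $|\theta^{\rm lin}(s)|\le C$ for every $s\ge0$.

The numbers $\omega_n$ are linearly independent over $\mathbb Q$. Indeed, $\pi$ is transcendental, and the polynomials $1+n^2X^2$ are irreducible and pairwise non-associate. Their square roots are therefore linearly independent over $\mathbb Q(X)$.

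By Kronecker's theorem, there are times $s_i\ge0$ with $\cos(s_i\omega_n)\to(-1)^{(n-1)/2}$ for every odd $n$. Then $\theta^{\rm lin}(s_i)$ converges in $L^2$ to
$$\cos x_1\sum_{n\text{ odd}}\frac4{\pi n}\cos\big(n\pi(z-\tfrac12)\big)=\frac2\pi\cos x_1\,\log\Big|\cot\frac{\pi(z-\frac12)}2\Big| .$$
This function is unbounded, which contradicts the uniform bound. $\square$
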